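\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}\newcommand{\bC}{\mathbb C}\newcommand{\bH}{\mathbb H}\newcommand{\bB}{\mathbb B}
\newcommand{\cR}{\mathcal R}\newcommand{\cD}{\mathcal D}\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}\newcommand{\cU}{\mathcal U}\newcommand{\cT}{\mathcal T}\newcommand{\cO}{\mathcal O}
\newcommand{\tE}{\mathbf E}\newcommand{\tH}{\mathbf H}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}
\newcommand{\tg}{\wt{\mathfrak g}}
\newcommand{\id}{\operatorname{id}}\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

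\title[Immersibility of smooth CR quaternionic manifolds]{Smooth CR quaternionic manifolds and their immersibility in quaternionic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Santi asked whether the vanishing of the first essential curvature of an almost CR quaternionic manifold suffices for a local immersion in a quaternionic manifold. We prove that it does, for smooth structures of any dimension $4n-1\geq7$, when all the Levi forms are indefinite. We construct a counterexample for every other possible system of Levi forms. We also give a necessary and sufficient condition which involves no hypothesis on the Levi forms, and show that the vanishing of the second essential curvature of a hypersurface forces the ambient manifold to be flat.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to decide when a smooth almost CR quaternionic manifold is a hypersurface of a quaternionic manifold. In complex CR geometry, formal integrability settles the corresponding question for real-analytic structures, whereas for smooth ones the answer depends on the Levi form (see \cite{Ca,JT}). We determine this dependence exactly in the quaternionic case.

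An \emph{almost CR quaternionic manifold} is a manifold $M$ of dimension $4n-1$ whose tangent bundle is given as a subbundle of a vector bundle $E$ of rank $4n$ with a linear quaternionic structure \cite{MOP}. We call $M$ \emph{realizable at $x$} if a neighbourhood of $x$ is a hypersurface of a quaternionic manifold and carries the induced structure.

Santi \cite[Theorem 1.2]{Sa} attaches to $M$ an essential curvature $\cR^1$ and, when $\cR^1=0$, a second one $\cR^2$. He proves that $M$ is locally immersible in $\bH\mathrm P^n$ if and only if both vanish, and that $\cR^1=0$ is necessary for realizability. Two questions are left open there. Is $\cR^1=0$ also sufficient? If a hypersurface has $\cR^2=0$, must the curvature $\wt\cR^2$ of the ambient manifold vanish?

For real-analytic $M$ the first question has a positive answer, by the twistor construction of Marchiafava, Ornea and Pantilie \cite[Theorem 4.6, Corollary 5.4]{MOP}; see \cite{Du} for quaternionic contact structures. That analyticity can matter in such problems was shown by LeBrun \cite{LB} in dimension three and by Bryant \cite{Br} for special holonomy. To treat smooth structures, let $\cD\subset TM$ be the maximal quaternionic subbundle, of rank $4n-4$, and let $\rho$ be a local section of $E^*$ with kernel $TM$.

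\begin{definition}
The \emph{Levi forms} of $M$ at $x$ are the quadratic forms
$$\cL_I(X)=\rho\big(I[X,IX]\big),\qquad X\in\cD_x,$$
where $I$ runs over the sphere of admissible complex structures of $E_x$. We say that $M$ is \emph{pseudoconcave at $x$} if every $\cL_I$ takes both positive and negative values.
\end{definition}

Here $X$ and $IX$ are extended arbitrarily to sections of $\cD$, and a change of $\rho$ multiplies all the $\cL_I$ by the same nonzero number. Pseudoconcavity is an open condition. It occurs in every dimension $4n-1\geq7$ and allows degenerate Levi forms.

When $\cR^1=0$ we shall also associate with $M$ a formal power series of local invariants, the \emph{curvature series} (Definition \ref{defseries}). Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be a smooth almost CR quaternionic manifold of dimension $4n-1\geq7$ and let $x\in M$.
\begin{enumerate}
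\item If $M$ is pseudoconcave at $x$, then it is realizable at $x$ if and only if $\cR^1=0$ near $x$.
\item Suppose that $\cR^1=0$ and that $M$ is not pseudoconcave at $x$. Then there is a smooth almost CR quaternionic manifold $M'$ with $\cR^1=0$ which, at some point, has the same Levi forms as $M$ at $x$ and is not realizable. If $M$ is a hypersurface of $\bH\mathrm P^n$ and some $\cL_I$ is definite at $x$, one can take for $M'$ a neighbourhood of $x$ with a structure that agrees with the given one to infinite order at $x$.
\item In all cases, $M$ is realizable at $x$ if and only if $\cR^1=0$ near $x$ and the curvature series converges near $x$. The germ of the ambient manifold is then unique up to a unique isomorphism fixing $M$ pointwise.
\item If $M$ is a hypersurface of a connected quaternionic manifold $\wt M$ and $\cR^2=0$, then $\wt M$ is locally isomorphic to $\bH\mathrm P^n$, that is, $\wt\cR^2=0$.
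\end{enumerate}
\end{theorem}

Thus the Levi forms at a point make $\cR^1=0$ sufficient exactly when they are all indefinite. The main assertions are (1) and (2). The uniqueness in (3) is close to an argument of Marchiafava and Pantilie \cite{MP}, which uses Lewy extension on the twistor space.

We use no embedding theorem for CR manifolds. Catlin's theorem for mixed signature \cite{Ca} requires three Levi eigenvalues of each sign, which the CR twistor space of a pseudoconcave $M$ need not have, and never has when $\dim M=7$. Instead we construct the ambient manifold formally and bound the Taylor coefficients of its Cartan curvature by means of the Bianchi identity.

The plan is as follows. In \S\ref{prel} we collect the algebraic and geometric background. In \S\ref{formal} we construct the formal ambient manifold and derive the equations satisfied by the curvature series. A subelliptic estimate for these equations is proved in \S\ref{sub} and used in \S\ref{conv} to obtain convergence. Parts (1), (3) and (4) of Theorem \ref{main} are proved in \S\ref{imm}. Part (2) is proved in \S\ref{sharp}, which closes with a comment on global embeddings.

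\medskip\noindent{\bf Conventions.} Throughout, $n\geq2$ and all data are $C^\infty$. Representations are complexified when convenient, and tensor products are often written by juxtaposition.

\section{Preliminaries on quaternionic structures}\label{prel}

\subsection{Linear algebra}
We follow the notation of \cite[\S2, \S3.3]{Sa}. Let $V=\bH^n$, $\rho=\Re q_n$, $W=\ker\rho$ and $\nu=(0,\dots,0,1)$. Let $\wt G=\mathrm{GL}_n(\bH)\cdot\mathrm{Sp}_1$, with Lie algebra $\tg$. The stabilizer $G\subset\wt G$ of $W$ acts faithfully on $W$, and an almost CR quaternionic structure is the same as a $G$-structure. After complexification
$$V=\wt\tE\tH,\qquad \wt\tE=\tE+\tH,\qquad W=\tE\tH+S^2\tH,$$
where $\dim\tE=2n-2$, $\dim\tH=2$, and $\tE\tH$ is the maximal quaternionic subspace of $W$. Admissible complex structures act on the second factor of $\wt\tE\tH$, and their eigenspaces are the spaces $\wt\tE\otimes h$, $0\neq h\in\tH$. On $\tH\tH$ the form $\rho$ is a nonzero multiple of a fixed symplectic form $\varepsilon$ of $\tH$.

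Let $B^q\subset V\otimes\Lambda^qV^*$ be the space of Spencer coboundaries, spanned by the forms $\eta\wedge A$ with $\eta\in\Lambda^{q-1}V^*$ and $A\in\tg\subset V\otimes V^*$. The intrinsic torsion of an almost quaternionic manifold takes values in
\begin{equation}\label{H02}
(V\otimes\Lambda^2V^*)/B^2\simeq(\wt\tE\Lambda^2\wt\tE^*)_0\,S^3\tH,
\end{equation}
where the subscript denotes the trace-free part \cite{Sal}. The next lemma is a reformulation of results in \cite[Proposition 3.3, Theorem 6.1]{Sa}. We give a direct proof.

\begin{lemma}\label{division}
Let $q\in\{1,2\}$ and $T\in V\otimes\Lambda^qV^*$. If $\rho\wedge T\in B^{q+1}$, then $T-\rho\wedge a\in B^q$ for some $a\in V\otimes\Lambda^{q-1}V^*$.
\end{lemma}

\begin{proof}
We may work over $\bC$. For a $V$-valued $p$-form $T$ and $h\in\tH$ put
$$T^\sharp(h)(v_1,\dots,v_p)=(\id\otimes\,\varepsilon(h,\cdot))\,T(v_1\otimes h,\dots,v_p\otimes h).$$
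The map $T\mapsto T^\sharp$ is onto the homogeneous polynomials of degree $p+1$ in $h$ with values in $\wt\tE\Lambda^p\wt\tE^*$. If $T\in B^p$, then $T^\sharp=\sigma\wedge\id$ for a scalar $(p-1)$-form $\sigma$, polynomial in $h$. The converse is clear for $p=1$, and follows from \eqref{H02} for $p=2$.

Write $\rho^\sharp(h)=\rho(\cdot\otimes h)=h_1e^1+h_2e^2$, where $e^1,e^2\in\wt\tE^*$ are independent. Wedge product with $\rho^\sharp$ is a Koszul differential, so it is exact in positive polynomial degree.

By hypothesis $\rho^\sharp\wedge T^\sharp=\tau\wedge\id$ for a $q$-form $\tau$. Hence $\tau\wedge\id$ vanishes on $\ker\rho^\sharp(h)$. This space has dimension at least $2n-1\geq q+1$, so $\tau$ vanishes on it. Therefore $\rho^\sharp\wedge\tau=0$ and $\tau=\rho^\sharp\wedge\sigma$. Now $\rho^\sharp\wedge(T^\sharp-\sigma\wedge\id)=0$, so $T^\sharp-\sigma\wedge\id=\rho^\sharp\wedge a^\sharp$ for some $a$. Thus $(T-\rho\wedge a)^\sharp=\sigma\wedge\id$.
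\end{proof}

\subsection{The essential curvature $\cR^1$ and the Levi forms}
A local section of the $G$-structure gives a coframe $\vartheta:T\cU\to W$ on an open set $\cU\subset M$. The condition $\cR^1=0$ means that $d\vartheta$, read in this coframe, is the restriction to $W$ of a $B^2$-valued function. Equivalently, $E|_\cU$ has a connection $\nabla$ which preserves the quaternionic structure and satisfies $\nabla_XY-\nabla_YX=[X,Y]$.

In this case let $\mathsf h$ be the quadratic form $\mathsf h(X)=(\nabla_X\rho)(X)=-\rho(\nabla_XX)$ on $\cD$. Since $\nabla_XI$ preserves $\cD$, we have
\begin{equation}\label{levi}
\cL_I(X)=\mathsf h(X)+\mathsf h(IX).
\end{equation}
Every quadratic form $\mathsf h$ on $\bH^{n-1}$ occurs at the origin of the hypersurface $\Re q_n+\frac12\mathsf h(q_1,\dots,q_{n-1})=0$ of $\bH^n$. For example, $\mathsf h=3(\Re q_1)^2-|\Im q_1|^2$ gives a pseudoconcave point.

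\subsection{The normal Cartan connection}\label{cartan}
We use the following standard facts (see \cite[\S3.1, \S4.1]{CS} and \cite{Sal}). Write $\tg_\infty=\mathfrak{sl}_{n+1}(\bH)=V+\tg+V^*$, with degrees $-1,0,1$. An almost quaternionic manifold carries a principal $\wt G\ltimes V^*$-bundle $\cG$ with a normal Cartan connection $\omega:T\cG\to\tg_\infty$, whose component $\omega_{-1}$ is the soldering form. Isomorphisms lift uniquely to $(\cG,\omega)$. In the trivialization associated with an admissible coframe, $\omega$ is given by universal expressions in a finite jet of that coframe.

The curvature is an equivariant function $\kappa=\kappa_{-1}+\kappa_0+\kappa_1:\cG\to\tg_\infty\otimes\Lambda^2V^*$. Regarding its values as $2$-forms on $\tg_\infty$, we have
\begin{equation}\label{structure}
d\omega=\tfrac12c(\omega,\omega),\qquad c(a,b)=\kappa(a,b)-[a,b].
\end{equation}
The component $\kappa_{-1}$ is the harmonic representative of the intrinsic torsion. The component $\kappa_0$ is coclosed, and the harmonic elements of $\tg\otimes\Lambda^2V^*$ lie in $\mathfrak{sl}(\wt\tE)\otimes S^2\wt\tE^*\Lambda^2\tH^*$. The manifold is \emph{flat}, that is, locally isomorphic to $\bH\mathrm P^n$, if and only if $\kappa=0$.

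For $a\in\tg_\infty$ let $X_a$ be the vector field with $\omega(X_a)=a$. If $a\in\tg+V^*$, then $X_a\kappa=-a\cdot\kappa$. For $a,b,e\in V$ the Bianchi identity reads
\begin{equation}\label{bianchi}
\sum_{\rm cyclic}\big(X_a\kappa(b,e)+[a,\kappa(b,e)]+\kappa(\kappa_{-1}(a,b),e)\big)=0.
\end{equation}

\section{Formal extensions and the curvature series}\label{formal}

In this section we show that $\cR^1$ is the only formal obstruction to realizability, and we derive the equations on which the analysis rests.

\subsection{Formal extensions}
A \emph{formal extension} of $\cU\subset M$ is an almost quaternionic manifold which contains $\cU$ as a hypersurface, induces its structure, and has intrinsic torsion vanishing to infinite order along $\cU$.

\begin{proposition}\label{formalext}
If $\cR^1=0$, formal extensions exist locally. Any two are locally related by a diffeomorphism which fixes $\cU$ pointwise and makes suitable admissible coframes agree to infinite order along $\cU$.
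\end{proposition}

\begin{proof}
On $\cU\times\bR$ consider $V$-valued coframes $\wt\vartheta$ equal to $\vartheta+\nu\,dt$ along $t=0$, and write $d\wt\vartheta=\frac12T(\wt\vartheta,\wt\vartheta)$. The intrinsic torsion is $T$ modulo $B^2$. For $k\geq0$ and a $\mathfrak{gl}(V)$-valued function $a$, replacing $\wt\vartheta$ by $(1+t^{k+1}a)\wt\vartheta$ changes $T$ by
\begin{equation}\label{change}
(k+1)t^k\rho\wedge a+O(t^{k+1}).
\end{equation}

Suppose that $T=t^kT_k+O(t^{k+1})$ modulo $B^2$. We claim that $T_k\in B^2+\rho\wedge\mathfrak{gl}(V)$. For $k=0$ this is the condition $\cR^1=0$. For $k\geq1$ choose a $\tg$-valued form $\gamma$ such that $\Theta=d\wt\vartheta+\gamma\wedge\wt\vartheta$ has coefficients $t^kT_k+O(t^{k+1})$. The form
$$d\Theta+\gamma\wedge\Theta=(d\gamma+\gamma\wedge\gamma)\wedge\wt\vartheta$$
has coefficients in $B^3$, and these equal $kt^{k-1}\rho\wedge T_k+O(t^k)$. So the claim follows from Lemma \ref{division}. By \eqref{change} we can remove $T_k$, with $a$ depending linearly on $T_k$. Induction and Borel's lemma give a formal extension.

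Given two formal extensions, choose tubular coordinates and admissible coframes $\wt\vartheta,\wt\vartheta'$ of the above form. If $\wt\vartheta'=(1+t^{k+1}a)\wt\vartheta$, then $\rho\wedge a\in B^2$ along $\cU$ by \eqref{change}. Lemma \ref{division} gives $a=a_0+v\otimes\rho$ there, with $a_0\in\tg$ and $v\in V$. Multiply $\wt\vartheta$ by $\exp(t^{k+1}a_0)$ and pull it back by the time one flow of the vector field with components $t^{k+2}v/(k+2)$. The two coframes then agree up to $O(t^{k+2})$. We conclude again by Borel's lemma.
\end{proof}

\begin{lemma}\label{type}
On a formal extension the following hold up to terms vanishing to infinite order along $\cG|_\cU$. The curvature has the form
$$\kappa(v\otimes h,v'\otimes h')=\varepsilon(h,h')F(v,v'),\qquad F\in\tg_\infty\otimes S^2\wt\tE^*.$$
If $\psi:\cG\to\wt\tE^*$ is any scalar component of $F(\cdot,v'')$, with $v''$ fixed, then
\begin{equation}\label{CF}
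X_{v\otimes h}\psi(v')-X_{v'\otimes h}\psi(v),\qquad v,v'\in\wt\tE,\ h\in\tH,
\end{equation}
is a linear function of $\kappa$ with constant coefficients.
\end{lemma}

\begin{proof}
We compute modulo the indicated terms, so $\kappa_{-1}=0$. The part of degree $-1$ of \eqref{bianchi} says that $\kappa_0$ is closed. It is therefore harmonic, has the stated form, and takes values in $\mathfrak{sl}(\wt\tE)$.

Write $\tg_\infty$ in block form, with $V=\operatorname{Hom}(\tH^*,\wt\tE)$ and $V^*=\operatorname{Hom}(\wt\tE,\tH^*)$. The $\operatorname{End}(\tH^*)$ block of \eqref{bianchi} is $\sum_{\rm cyclic}\kappa_1(b,e)\circ a=0$. Take $b,e\in\wt\tE\otimes h$ and evaluate on a nonzero covector annihilating $h$. As $a$ is arbitrary, we get $\kappa_1(b,e)=0$. A $2$-form vanishing on every $\wt\tE\otimes h$ lies in $S^2\wt\tE^*\Lambda^2\tH^*$, which proves the first assertion.

The second is \eqref{bianchi} for $v\otimes h$, $v'\otimes h$, $v''\otimes h'$ with $\varepsilon(h,h')=1$.
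\end{proof}

\subsection{The curvature series}\label{series}
Let $s:\cU\to\cG|_\cU$ be a section with $s^*\omega_{-1}=\vartheta$.

\begin{definition}\label{defseries}
The \emph{curvature series} is the formal power series
$$f=\sum_{k\geq0}f_k,\qquad f_k(x,y)=\frac1{k!}(X_y^k\kappa)(s(x)),\qquad x\in\cU,\ y\in\tg_\infty .$$
It \emph{converges near $x_0$} if, for some $C$, one has $|f_k(x,y)|\leq C^{k+1}|y|^k$ for all $k$, all $x$ in a fixed neighbourhood of $x_0$ and all $y\in\tg_\infty\otimes\bC$.
\end{definition}

By Proposition \ref{formalext} and equivariance, convergence depends neither on the formal extension nor on $s$.

Fix coordinates $x^1,\dots,x^d$ on $\cU$, with $d=4n-1$, and a basis $e_1,\dots,e_m$ of $\tg_\infty$. Put $\partial_i=\partial/\partial x^i$, $D=\sum y_a\partial_{y_a}$ and $K=D+1$. Let $\Phi(x,y)$ be the image of $s(x)$ under the time one flow of $X_y$, so that $f$ is the Taylor series in $y$ of $\kappa\circ\Phi$. Write
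$$\Omega=\Phi^*\omega=\sum\alpha_i\,dx^i+\beta\,dy,\qquad \alpha_i^0=\alpha_i|_{y=0}=s^*\omega(\partial_i).$$
Since $\Omega(D)=y$, equation \eqref{structure} shows that the Lie derivative of $\Omega$ along $D$ is $dy+c(y,\Omega)$. In other words,
\begin{equation}\label{ode}
D\alpha_i=c(y,\alpha_i),\qquad K\beta=1+c(y,\beta).
\end{equation}

We now pass to Taylor series in $y$, so that $c=f-[\cdot,\cdot]$. Let $f'(a)$ be the Taylor series of $(X_a\kappa)\circ\Phi$. The chain rule gives
\begin{equation}\label{chain}
\partial_if=f'(\alpha_i),\qquad\partial_{y_b}f=f'(\beta e_b),\qquad Df=f'(y).
\end{equation}
By \eqref{ode} we have $\alpha_i-\alpha_i^0=\sum_ay_aK^{-1}c(e_a,\alpha_i)$. Hence $f'(\alpha_i^0)=\wh\partial_if$, where
\begin{equation}\label{hat}
\wh\partial_i=\partial_i+\sum_{a,b}\Gamma_i^{ab}\,y_a\partial_{y_b},\qquad
\sum_b\Gamma_i^{ab}e_b=-\beta^{-1}K^{-1}c(e_a,\alpha_i).
\end{equation}
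Note that $\wh\partial_i$ does not lower the degree in $y$.

For $w\in W$ let $Y_w=\sum Y_w^i\partial_i$ be the vector field on $\cU$ with $\vartheta(Y_w)=w$. As $s^*\omega(Y_w)-w$ lies in $\tg+V^*$, the series $f'(w)$ and $\sum Y^i_w\wh\partial_if$ differ by a linear function of $f$ with coefficients depending only on $x$.

The expressions \eqref{CF} with $v\in\tE$ and $v'\in\tE+\bC h$ involve only directions in $W$. The corresponding operators on functions $\psi:\cU\to\wt\tE^*$,
\begin{equation}\label{tang}
Y_{v\otimes h}\psi(v')-Y_{v'\otimes h}\psi(v),\qquad h\in\tH,\ v\in\tE,\ v'\in\tE+\bC h,
\end{equation}
span a finite-dimensional space. We collect a basis of it into a single operator $\cT=\sum p^i(x)\partial_i$. It is a tangential operator of Cauchy--Fueter type (compare \cite{Wa}).

Next take in \eqref{CF} a vector $v\in\tH$ independent of $h$, and $v'\in\tE+\bC h$. This expresses $X_\nu\psi(v')$ through $\kappa$ and derivatives in the directions of $W$. As $h$ varies, these $v'$ span $\wt\tE$.

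Regard $f$ as a finite family of $\wt\tE^*$-valued series. Lemma \ref{type}, \eqref{chain} and the last three paragraphs give
\begin{align}
\wh\cT f:=\sum_ip^i\wh\partial_if&=lf,\label{constraint}\\
Df&=\sum_ay_a\Big(\sum_iq_a^i\wh\partial_if+l_af\Big),\label{evolution}
\end{align}
where $p^i,q^i_a,l,l_a$ are smooth matrix functions of $x$ alone.

\section{The tangential operator $\cT$ is subelliptic}\label{sub}

The goal of this section is an estimate which is uniform under complex shifts of the derivatives. Put $\cT_b=\sum p^i(\partial_i+b_i)$.

\begin{proposition}\label{subell}
Let $M$ be pseudoconcave at $x_0$. There are a coordinate ball $\bB$ centred at $x_0$ and a constant $C$ such that
\begin{equation}\label{half}
\|\psi\|_{H^{1/2}}\leq C\big(\|\cT_b\psi\|_{L^2}+(1+|b|)^{1/2}\|\psi\|_{L^2}\big)
\end{equation}
for all $\psi\in C_c^\infty(\bB,\wt\tE^*)$ and all $b\in\bC^d$.
\end{proposition}

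The proof is H\"ormander's commutator argument \cite{Ho}, preceded by a reduction of the symbol $p(x,\zeta)=\sum p^i(x)\zeta_i$ to scalar symbols.

\begin{lemma}\label{symbol}
Let $M$ be pseudoconcave at $x$ and let $0\neq\xi\in T_x^*M$. On a conic neighbourhood of $(x,\xi)$ in the complexified cotangent bundle there are smooth identities
$$a_j\ell_j=\pi_j\,p,\qquad j=1,\dots,2n,$$
with the following properties. The $\ell_j$ form a basis of linear forms on $\wt\tE^*$. The rows $\ell_j,\pi_j$ are homogeneous of degree $0$, and the scalars $a_j$ of degree $1$. For each $j$, either $a_j(x,\xi)\neq0$ or $\frac1i\{\bar a_j,a_j\}(x,\xi)>0$, the Poisson bracket being taken on the real cotangent bundle.
\end{lemma}

\begin{proof}
We identify covectors with elements of $W^*$ by means of $\vartheta$.

Suppose first that $\xi|_\cD\neq0$. Since $\xi$ is real, it vanishes on no $\tE\otimes h$ with $h\neq0$. So the forms $\xi(\cdot\otimes h)|_\tE$ span a plane. If $p(x,\xi)\psi=0$, then by \eqref{tang} the wedge product of $\psi|_\tE$ with each of these forms is zero. Hence $\psi|_\tE=0$, and taking $v'=h$ gives $\psi(h)=0$. Thus $p$ is injective near $(x,\xi)$, and a left inverse provides the identities, with $a_j=|\zeta|$.

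Suppose now that $\xi|_\cD=0$. Up to a positive factor, $\xi=\rho\circ I$ for an admissible $I$. The quadratic form $h\mapsto\xi(h\otimes h)$ is a nonzero multiple of $\varepsilon(h,Ih)$. It has two simple zeros in $\mathrm P(\tH)$, the eigenlines of $I$. For complex $\zeta$ near $\xi$, the form $\zeta(h\otimes h)$ therefore has independent zeros $h_\pm$, which we choose smooth and homogeneous of degree $0$. Among the components of $p\psi$ are
$$\zeta(v\otimes h)\psi(h)-\zeta(h\otimes h)\psi(v),\qquad v\in\tE.$$
Fix $h$ with $\xi(h\otimes h)\neq0$ and let $v$ run over a basis of $\tE$. We obtain $2n-2$ identities with $a_j=-\zeta(h\otimes h)\neq0$, in which $\ell_j(\psi)=\psi(v)$ at $(x,\xi)$. The choices $h=h_\pm$ give two more, with
$$\ell_\pm(\psi)=\psi(h_\pm),\qquad a_\pm=\zeta(v_\pm\otimes h_\pm),$$
where the constant vectors $v_\pm\in\tE$ are at our disposal. These $2n$ linear forms are a basis.

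Since $\xi$ vanishes on $\tE\tH$, derivatives of $h_\pm$ do not contribute to $da_\pm$ at $(x,\xi)$. So to first order $a_\pm$ is the symbol of a vector field $Z=X\mp iIX$, where $X$ is a section of $\cD$ whose value at $x$ can be prescribed by the choice of $v_\pm$. Therefore
$$\tfrac1i\{\bar a_\pm,a_\pm\}(x,\xi)=\tfrac1i\,\xi([\bar Z,Z])=\mp2\cL_I(X).$$
As $\cL_I$ takes both signs, both brackets can be made positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{subell}]
Choose $\bB$ so that $M$ is pseudoconcave on $\overline\bB$. With $\theta=-ib$, the symbol of $\cT_b$ is $ip(x,\xi+\theta)$. We use the pseudodifferential calculus with parameter $\theta$ and weight $(1+|\xi|^2+|\theta|^2)^{1/2}$; up to rescaling, this is the semiclassical calculus \cite{Zw} with $\hbar=(1+|\theta|)^{-1}$. Its Sobolev norm $\|\cdot\|_{1/2,\theta}$ dominates that of $H^{1/2}$. By compactness it suffices to find, for each point of $\overline\bB\times\{|\xi|^2+|\theta|^2=1\}$, a conic cutoff $\phi$ of order $0$, elliptic at that point, such that $\|\Op(\phi)\psi\|_{1/2,\theta}$ is bounded by the right side of \eqref{half}.

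If $\theta\neq0$ at the point, we take $\phi$ supported where the weight is comparable with $1+|\theta|$, and the bound is immediate.

If $\theta=0$, we substitute $\zeta=\xi+\theta$ in Lemma \ref{symbol}. The alternative stated there persists in a conic neighbourhood of the point, and we take $\phi$ supported in it. Put $\psi_j=\Op(\phi\ell_j)\psi$, and let $A_j$ be an operator of order $1$ with symbol $a_j$ near the support of $\phi$. The composition formula gives
$$\|A_j\psi_j\|_{L^2}\leq C(\|\cT_b\psi\|_{L^2}+\|\psi\|_{L^2}).$$
Moreover
$$\|\psi_j\|_{1/2,\theta}^2\leq C(\|A_j\psi_j\|_{L^2}^2+\|\psi\|_{L^2}^2).$$
In the first alternative this holds by ellipticity. In the second it follows from $\|A_j\psi_j\|_{L^2}^2\geq([A_j^*,A_j]\psi_j,\psi_j)$ and G\aa rding's inequality, because the commutator has order $1$ and positive principal symbol $\frac1i\{\bar a_j,a_j\}$ near the support of $\phi$. Since the $\ell_j$ form a basis, the required bound follows.
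\end{proof}

We rescale the coordinates so that $\bB$ is the unit ball, and put $\delta=1-|x|^2$. The next lemma allows variable shifts.

\begin{lemma}\label{variable}
Let $t\geq1$, and let $b:\bB\to\bC^d$ satisfy $|b|+|\nabla b|\leq C_0t^2\delta^{-2}$. Then every $\psi\in\delta^2C^\infty(\overline\bB,\wt\tE^*)$, extended by zero, satisfies
$$\|\psi\|^2_{H^{1/2}}\leq C\big(\|\cT_b\psi\|_{L^2}^2+t^2\|\delta^{-1}\psi\|_{L^2}^2\big),$$
where $C$ depends on $C_0$ but not on $t$, $b$ or $\psi$.
\end{lemma}

\begin{proof}
Take a partition of unity $(\eta_j)$ subordinate to balls with centres $x_j$ and radii $\delta(x_j)/10t$, with uniformly bounded overlap and $|\nabla\eta_j|\leq Ct/\delta$. On the $j$th ball, both $|b-b(x_j)|$ and $(1+|b(x_j)|)^{1/2}$ are at most $Ct/\delta$. Apply \eqref{half} to $\eta_j\psi$ with the constant shift $b(x_j)$, square, and sum. It remains to note that $\|\psi\|_{H^{1/2}}^2\leq C\sum\|\eta_j\psi\|_{H^{1/2}}^2$. This follows from the expression $\iint|\psi(x)-\psi(x')|^2|x-x'|^{-d-1}$ for the squared seminorm, since boundedly many $\eta_j$ are nonzero at $x$ or $x'$.
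\end{proof}

\section{The curvature series converges}\label{conv}

This section contains the main step of the proof.

\begin{theorem}\label{convergence}
If $\cR^1=0$ and $M$ is pseudoconcave at $x_0$, then the curvature series converges near $x_0$.
\end{theorem}

We use only \eqref{ode}, \eqref{hat}, \eqref{constraint}, \eqref{evolution} and Lemma \ref{variable}. The difficulty is that the terms $\Gamma y\partial_y$ in \eqref{hat} have size $k$ in degree $k$, whereas only errors of size $k^{1/2}$ can be absorbed. We shall turn these terms into a shift $b$ by restricting $k$ to intervals of length about $k^{1/2}$. The use of powers of a cutoff function as weights is modelled on \cite{Ka}.

\subsection{Weighted seminorms}
Let $S$ be the unit sphere of $\bC^m$, and $|\cdot|_S$ the norm of $L^2(S)$ for the invariant probability measure. For a formal series $u$ in $y$, let $u_k$ be its part of degree $k$. Then
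\begin{equation}\label{sphere}
\sup_S|u_k|\leq(k+1)^m|u_k|_S,\qquad
\sum_b|\partial_{y_b}u_k-k\bar y_bu_k|_S^2=(m-1)k\,|u_k|_S^2.
\end{equation}
The inequality is the usual reproducing kernel bound. For the identity, recall that monomials are orthogonal, with $|y^\mu|_S^2=(m-1)!\,\mu!/(m-1+|\mu|)!$. Hence $\sum_b|\partial_{y_b}u_k|_S^2=k(k+m-1)|u_k|_S^2$, and one expands the square using Euler's identity. In particular $|y_a\partial_{y_b}u_k|_S\leq Ck|u_k|_S$.

Put $r_0=d+m+1$, $r=2r_0+1$ and $\chi=\delta^{2r}$. For an integer $N\geq1$ and $0<R\leq1$ define
$$w_k=(R\chi)^k\prod_{j=0}^{k-1}\Big(1-\frac jN\Big)_+ .$$
Then $w_0=1$, $w_k=0$ for $k>N$, and $w_{j+k}\leq w_jw_k$. \emph{All constants below are independent of $N$ and $R$.}

Let $\Lambda=1+\delta^{-1}D$; in degree $k$ it acts by $\lambda_k=1+k/\delta$. A \emph{monomial operator} is an operator $Z=\Lambda^j\partial_x^\mu$, and its order is $j+|\mu|$. We set
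$$\|u\|_0^2=\sum_k\int_\bB w_k^2|u_k|_S^2\,dx,\qquad \|u\|_r^2=\sum_{\operatorname{ord}Z\leq r}\|Zu\|_0^2,$$
$$[u]=\sum_k(k+1)^m\sup_\bB w_k|u_k|_S,$$
and denote by $\langle\cdot,\cdot\rangle_0$ the Hermitian form of $\|\cdot\|_0$. These quantities are finite for every formal series with coefficients in $C^\infty(\overline\bB)$.

\begin{lemma}\label{norms}
For such series $u,v$ the following estimates hold.
\begin{enumerate}
\item[(i)] $[Zu]\leq C\|u\|_r$ if $\operatorname{ord}Z\leq r_0+1$.
\item[(ii)] $\|uv\|_0\leq C[u]\|v\|_0$ and $\|uv\|_r\leq C\|u\|_r\|v\|_r$.
\item[(iii)] $\|Z(u\,y_a\partial_{y_b}v)-u\,y_a\partial_{y_b}Zv\|_0\leq C\|u\|_r\|v\|_r$ if $\operatorname{ord}Z\leq r$.
\item[(iv)] $\|y_au\|_0\leq R\|\chi u\|_0$ and $\|y_au\|_r\leq CR\|u\|_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\partial^\mu(w_k\lambda_k^j)|\leq Cw_k\lambda_k^{j+|\mu|}$ and $k+1\leq\lambda_k$. So (i) follows from the embedding $H^d(\bB)\subset L^\infty(\bB)$, applied to $w_k(Zu)_k$, and the Cauchy--Schwarz inequality in $k$.

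The first part of (ii) follows from $w_{j+k}\leq w_jw_k$, \eqref{sphere} and Young's inequality for sequences. For the second part and for (iii) we use the Leibniz rule and $\Lambda(uv)=(\delta^{-1}Du)v+u\Lambda v$. The operator $y_a\partial_{y_b}$ commutes with $Z$. Both it and $\delta^{-1}D$ are bounded by $C\lambda_k$ in degree $k$, so each counts as one order. In every resulting product the two factors have order at most $r$, and their total order is at most $r+1$. One factor therefore has order at most $r_0+1$, and (i) applies to it.

Finally, (iv) follows from $w_{k+1}\leq R\chi w_k$ and $\lambda_{k+1}\leq2\lambda_k/\delta$.
\end{proof}

\subsection{The key estimate}
From now on $L^2$ stands for $L^2(\bB\times S)$ and $H^{1/2}$ for $L^2(S,H^{1/2}(\bR^d))$. Put $\tau_i=\partial_i\log\chi$, so that $|\tau_i|\leq C\delta^{-1}$ and $|\nabla\tau_i|\leq C\delta^{-2}$.

\begin{proposition}\label{key}
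Assume that $\|\Gamma_i^{ab}\|_r\leq C_0$. Let $u=Zf$ with $\operatorname{ord}Z\leq r$, and put $g_k=\delta^rw_ku_k$. Then, with $C$ depending on $C_0$,
$$\sum_k\|g_k\|_{H^{1/2}}^2\leq C\big(\|\delta\wh\cT u\|_0^2+\|K^{1/2}u\|_0^2\big).$$
\end{proposition}

\begin{proof}
The functions $w_ku_k$ are smooth on $\overline\bB$, and
\begin{equation}\label{conj}
\delta^rw_k\partial_iu_k=\partial_ig_k-(k+\tfrac12)\tau_ig_k.
\end{equation}
Put $\mathcal N^2=\sum_k(k+1)\|\delta^{-1}g_k\|_{L^2}^2$ and note that $\mathcal N\leq\|K^{1/2}u\|_0$. The proof has three steps.

(i) \emph{Removing the derivatives in $y$.} For $0\leq j\leq N$ and real $z\geq0$ let
$$n_j(z)=\prod_{e=0}^{j-1}\Big(1-\frac z{N-e}\Big)_+,\qquad\sigma_j(z)=z\,n_j(z).$$
Then $w_{j+k}=n_j(k)w_jw_k$ and $0\leq n_j\leq1$. The Lipschitz constant of $n_j$ is at most $j/(N-j+1)\leq j^2/N$, and $n_j$ vanishes on $[N,\infty)$ if $j\geq1$. Hence $0\leq\sigma_j(z)\leq z$, and $\sigma_j$ has Lipschitz constant at most $1+j^2$.

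Define $\gamma_{ij}=w_j\sum_{a,b}(\Gamma_i^{ab})_j\,y_a\bar y_b$ on $\bB\times S$. By Lemma \ref{norms}(i),
\begin{equation}\label{gamma}
\sum_j(1+j)^2\sup_{\bB\times S}\big(|\gamma_{ij}|+|\nabla_x\gamma_{ij}|\big)\leq C,
\end{equation}
and likewise $\sum_j\sup w_j|(\Gamma_i^{ab})_j|\leq C$.

We expand $\delta^rw_k(\wh\cT u)_k$ using \eqref{conj}, drop the term $\frac12\tau_ig_k$, and replace each $\partial_{y_b}g_{k-j}$ by $(k-j)\bar y_bg_{k-j}$. By \eqref{sphere} and Young's inequality, the error has norm at most $C\mathcal N$ in $\ell^2(L^2)$. Thus the functions
$$E_k=\sum_ip^i\Big(\partial_ig_k-k\tau_ig_k+\sum_{j\leq\min(k,N)}\gamma_{ij}\,\sigma_j(k-j)\,g_{k-j}\Big),\qquad k\geq0,$$
satisfy $\sum_k\|E_k\|_{L^2}^2\leq C(\|\delta\wh\cT u\|_0^2+\mathcal N^2)$.

(ii) \emph{Localizing the degree.} Choose a real $\phi\in C_c^\infty(-1,1)$ with $\sum_{t\in\mathbb Z}\phi(\cdot-t)^2=1$. For integers $t\geq1$ put
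$$\phi_t(k)=\phi(\sqrt{k+1}-t),\qquad G_t=\sum_k\phi_t(k)g_k,\qquad b_{t,i}=-t^2\tau_i+\sum_{j\leq N}\sigma_j(t^2)\gamma_{ij}.$$
Decompose $L^2(S)$ into the mutually orthogonal Fourier modes of the action $y\mapsto e^{i\theta}y$. The function $g_k$ has mode $k$ and $\gamma_{ij}$ has mode $j$. So the mode $k$ of $\cT_{b_t}G_t$ is
$$\phi_t(k)E_k+\sum_ip^i\Big((k-t^2)\phi_t(k)\tau_ig_k+\sum_j\gamma_{ij}\,\Delta_{t,j}(k-j)\,g_{k-j}\Big),$$
where $\Delta_{t,j}(z)=\sigma_j(t^2)\phi_t(z)-\sigma_j(z)\phi_t(z+j)$.

On the support of $\phi_t$ we have $|z-t^2|\leq C\sqrt{z+1}$. Also $|\phi_t(z+j)-\phi_t(z)|\leq Cj/\sqrt{z+1}$. Therefore
$$|\Delta_{t,j}(z)|\leq C(1+j)^2\sqrt{z+1}.$$
For fixed $j$ and $z$, at most four values of $t$ give $\Delta_{t,j}(z)\neq0$. Minkowski's inequality in $j$ and \eqref{gamma} now yield
\begin{equation}\label{windows}
\sum_t\|\cT_{b_t}G_t\|_{L^2}^2\leq C\big(\|\delta\wh\cT u\|_0^2+\mathcal N^2\big).
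\end{equation}

(iii) \emph{Conclusion.} By \eqref{gamma} we have $|b_t|+|\nabla_xb_t|\leq Ct^2\delta^{-2}$. Apply Lemma \ref{variable} to $G_t(\cdot,y)$, integrate over $S$ and sum over $t$. By orthogonality,
$$\sum_t\|G_t\|_{H^{1/2}}^2=\sum_k\|g_k\|_{H^{1/2}}^2,\qquad\sum_tt^2\|\delta^{-1}G_t\|_{L^2}^2\leq C\mathcal N^2 .$$
Together with \eqref{windows} this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convergence}]
For fixed $N$, the function $\mathcal E(R)=\|f\|_r^2$ is a polynomial in $R$. Its value $\mathcal E(0)$ involves only $f_0$ and does not depend on $N$. We claim that there are $R_0,C_1>0$, independent of $N$, such that
\begin{equation}\label{claim}
0<R\leq R_0\ \text{ and }\ \mathcal E(R)\leq\mathcal E(0)+1\quad\Longrightarrow\quad\mathcal E'(R)\leq C_1.
\end{equation}

Assume that $\mathcal E(R)\leq\mathcal E(0)+1$. Equation \eqref{ode} and Lemma \ref{norms} give
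$$\|\alpha_i\|_r\leq C+CR\|\alpha_i\|_r,\qquad\|\beta-1\|_r\leq CR\|\beta\|_r.$$
For $R_0$ small this bounds $\|\alpha_i\|_r$ and, by the Neumann series, $\|\beta^{-1}\|_r$. Hence $\|\Gamma_i^{ab}\|_r\leq C$ by \eqref{hat}.

Let $u=Zf$ with $\operatorname{ord}Z\leq r$, and apply $Z$ to \eqref{constraint}. The commutators with the coefficients and with $\Gamma_i^{ab}y_a\partial_{y_b}$ are bounded by Lemma \ref{norms}. The commutator $[\Lambda^j,\partial_i]$ is bounded by $C\delta^{-1}\lambda_k^j$ in degree $k$. Thus
\begin{equation}\label{Tu}
\|\delta\wh\cT u\|_0\leq C.
\end{equation}

Next apply $Z=\Lambda^j\partial_x^\mu$ to \eqref{evolution}. We have $Zy_a=y_aJZ$, where $J$ acts in degree $k$ by the function $J_k=(\lambda_{k+1}/\lambda_k)^j$. For $k\geq1$ the functions $J_k=(1+(k+\delta)^{-1})^j$ are bounded in $C^\infty(\overline\bB)$ uniformly in $k$, while $J_0\leq C\delta^{-r}$. The same commutator estimates give
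\begin{equation}\label{Du}
Du=\sum_ay_aJ\Big(\sum_iq_a^i\wh\partial_iu+v_a\Big),\qquad\|\delta v_a\|_0\leq C.
\end{equation}

We now estimate $\langle Du,u\rangle_0$. The contribution of degree $1$ is at most $CR^2$, since $f_1$ is a fixed smooth function and $w_1=R\chi$. In degrees $k+1\geq2$ we use \eqref{Du} and $w_{k+1}=R\chi(1-k/N)_+w_k$. The terms $v_a$ contribute at most $CR$. The terms containing $\Gamma_i^{ab}$ contribute at most
$$CR\sum_{i,a,b}\sum_{j,k}\sup\big(w_j|(\Gamma_i^{ab})_j|\big)\,k\,\|w_ku_k\|_{L^2}\|w_{k+j+1}u_{k+j+1}\|_{L^2}\leq CR\|K^{1/2}u\|_0^2.$$
By \eqref{conj}, the terms containing $\partial_iu$ contribute at most
$$R\sum_{a,i}\sum_{k\geq1}\Big|\big(y_aJ_kq_a^i(\partial_i-(k+\tfrac12)\tau_i)g_k,\ g_{k+1}\big)_{L^2}\Big|.$$
Since $\partial_i$ maps $H^{1/2}$ to its dual, this is bounded by
$$CR\Big(\sum_k\|g_k\|_{H^{1/2}}^2+\|K^{1/2}u\|_0^2\Big).$$
Proposition \ref{key} and \eqref{Tu} now give
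$$\langle Du,u\rangle_0\leq CR\big(1+\|K^{1/2}u\|_0^2\big)\leq CR\big(1+\langle Du,u\rangle_0\big).$$
All terms are finite, so $\langle Du,u\rangle_0\leq CR$ if $R_0$ is small. As $R\,\mathcal E'(R)=2\sum_Z\langle DZf,Zf\rangle_0$, this proves \eqref{claim}.

By continuity, \eqref{claim} implies $\mathcal E(R_1)\leq\mathcal E(0)+1$ for every $N$, where $R_1=\min(R_0,(2C_1)^{-1})$. Lemma \ref{norms}(i) then gives $w_k|f_k|\leq C$ on $\bB\times S$ for $R=R_1$. Letting $N\to\infty$ with $k$ fixed, we obtain $(R_1\chi)^k|f_k|\leq C$ on $\bB\times S$. This is the required bound on any smaller ball.
\end{proof}

\section{Immersions in quaternionic manifolds}\label{imm}

Here we prove parts (1), (3) and (4) of Theorem \ref{main}. We need the well-known analyticity of quaternionic manifolds in the following form.

\begin{lemma}\label{analytic}
On a quaternionic manifold, $|X_y^k\kappa|\leq C^{k+1}k!\,|y|^k$ locally uniformly on $\cG$. For small $y$, both $\kappa\circ\Phi$ and $\Phi^*\omega$ are the sums of their Taylor series in $y$. If the manifold is connected and all $X_y^k\kappa$ vanish at one point, then it is flat.
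\end{lemma}

\begin{proof}
Repeat \S\ref{series} with $\cU$ open in the quaternionic manifold and $W$ replaced by $V$. Now $\cT$ comprises all the expressions \eqref{CF}. Its symbol is injective, as in the first case of Lemma \ref{symbol}, so \S\S\ref{sub}--\ref{conv} apply. This gives the bound along a local section, and equivariance gives it on $\cG$.

Taylor's formula along the flow lines of $X_y$ then shows that $\kappa\circ\Phi$ is the sum of its series. By \eqref{ode}, the functions $A_i(t)=\alpha_i(x,ty)$ and $B(t)=t\beta(x,ty)$ solve the linear equations
\begin{equation}\label{rays}
A_i'=c(y,A_i),\quad A_i(0)=\alpha_i^0,\qquad B'=1+c(y,B),\quad B(0)=0,
\end{equation}
with $c$ evaluated at $(x,ty)$. So $\alpha_i$ and $\beta$ are analytic in $y$ too. Finally, the set where all $X_y^k\kappa$ vanish is closed and invariant under the structure group, and we have just shown that it is open.
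\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
\emph{Necessity.} A quaternionic ambient manifold is a formal extension. So $\cR^1=0$, and the curvature series converges by Lemma \ref{analytic}.

\emph{Sufficiency.} Suppose that $f$ converges uniformly on $\cU\times\{|y|<\epsilon\}$, with $y$ complex. Solving \eqref{rays} shows that the series $\alpha_i$ and $\beta$ converge there. We shrink the domain so that $\beta$ is invertible.

The sums are smooth. Indeed, suppose that the $x$-derivatives of the series $f$ of order at most $j$ converge locally uniformly. By \eqref{rays} the same holds for $\alpha_i$ and $\beta$. By \eqref{chain} we have $\partial_if=\partial_yf\cdot\beta^{-1}\alpha_i$, so the derivatives of $f$ of order $j+1$ converge locally uniformly on the same domain.

The smooth form $\Omega=\sum\alpha_i\,dx^i+\beta\,dy$ satisfies $d\Omega=\frac12c(\Omega,\Omega)$, because its Taylor series does. The $V$-component of $f$ is zero, so
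$$d\Omega_{-1}+\Omega_0\wedge\Omega_{-1}=0.$$
Restrict to $y=t\nu$ with $t$ real and small. Along $t=0$ we have $\Omega_{-1}=\vartheta+\nu\,dt$. Thus $\Omega_{-1}$ is a coframe near $\cU\times\{0\}$, and the $\wt G$-structure that it defines induces the given structure on $\cU$. The $\tg$-valued form $\Omega_0$ is a torsion-free connection for it.

\emph{Uniqueness.} Given two ambient quaternionic manifolds, Proposition \ref{formalext} provides sections for which $\Phi^*\omega$ and $\Phi'^*\omega'$ have the same Taylor series. By Lemma \ref{analytic} these forms coincide. The projections of $\Phi(x,t\nu)$ and $\Phi'(x,t\nu)$ are therefore charts of the two manifolds in which they have a common admissible coframe. This gives an isomorphism fixing $\cU$.

An automorphism fixing $\cU$ pointwise has identity differential along $\cU$, since $G$ acts faithfully on $W$. Its lift sends $s$ to $s\exp\eta$ for some $\eta:\cU\to V^*$. Invariance of $\omega_0$ gives $[\eta,W]=0$, and so $\eta=0$, because $W$ spans $V$ over $\bH$. The lift thus fixes $s(\cU)$ and commutes with the flows of all the $X_y$. Hence it is the identity near $s(\cU)$.
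\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (4)]
Part (1) follows from (3) and Theorem \ref{convergence}. In (4) we have $\cR^1=\cR^2=0$, so $M$ is locally immersible in $\bH\mathrm P^n$ by \cite[Theorem 1.2]{Sa}. By uniqueness $\wt M$ is flat near $M$, and by Lemma \ref{analytic} it is flat everywhere.
\end{proof}

\section{The condition on the Levi forms is sharp}\label{sharp}

It remains to prove part (2). In the spirit of \cite{JT}, we use a perturbation which vanishes to infinite order at one point. Here it comes from an explicit hypercomplex structure on one side of a quadric.

\subsection{A family of hypercomplex structures}
A complex coframe $(\phi_j,\psi_j)_{j=1}^n$ defines an almost hypercomplex structure. Its admissible complex structures $I_\zeta$, $\zeta\in\bC\mathrm P^1$, have the $(1,0)$-forms
\begin{equation}\label{forms}
\phi_j-\zeta\bar\psi_j,\qquad\psi_j+\zeta\bar\phi_j.
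\end{equation}
The coframe $(dz_j,dw_j)$ on $\bC^{2n}$ gives $\bH^n$. We write $q'=(z_j,w_j)_{j<n}$ and $\Re q_n=\Re z_n$.

Let $Q(q')$ be a holomorphic quadratic form and put $u=z_n+Q(q')$. On the half-plane $\Re u<0$ let $g(u)=\exp(-(-u)^{-1/2})$. Using a cutoff in $\arg u$, extend $g$ to a smooth function on $\bC$ which satisfies $|g|<1$ and vanishes to infinite order at $0$. Put
$$\mu=d\bar w_n+\sum_{j<n}(Q_{z_j}\,d\bar w_j-Q_{w_j}\,d\bar z_j).$$
Since $|g|<1$, the forms
\begin{equation}\label{coframe}
\phi_j=dz_j,\quad\psi_j=dw_j\quad(j<n),\qquad\phi_n=dz_n-|g|^2du,\quad\psi_n=dw_n+g\mu
\end{equation}
are a coframe on $\bC^{2n}$. It agrees with the flat one to infinite order at the origin.

\begin{proposition}\label{example}
On the connected set $\cO=\{\Re u<0\}$ the structure \eqref{coframe} is hypercomplex, and the underlying quaternionic structure is not flat.
\end{proposition}

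\begin{proof}
Let $F(u)$ be a holomorphic primitive of $g$ on the half-plane. For $\zeta\in\bC^*$ set $Z_j=z_j-\zeta\bar w_j$ and $W_j=w_j+\zeta\bar z_j$ for $j<n$, and
$$Z_n=z_n-\zeta\bar w_n+\zeta^2\bar F,\qquad W_n=\zeta^{-1}F+w_n+\zeta\bar z_n.$$
The span of the differentials of these $2n$ functions contains
$$\Upsilon=dZ_n+\sum_{j<n}(Q_{z_j}dZ_j+Q_{w_j}dW_j)=du-\zeta\mu+\zeta^2\bar g\,d\bar u.$$
Hence it contains $dW_n-\zeta^{-1}g\Upsilon=\psi_n+\zeta\bar\phi_n$. The operation $a(\zeta)\mapsto\zeta\,\overline{a(-1/\bar\zeta)}$ sends $Z_j$ to $W_j$ and $W_j$ to $-Z_j$, so the span also contains $\phi_n-\zeta\bar\psi_n$. By dimension it equals the span of \eqref{forms}. Thus $I_\zeta$ is integrable for $\zeta\in\bC^*$, and by continuity for all $\zeta$. The Obata connection \cite{Ob} makes $\cO$ a quaternionic manifold.

The set $\Sigma=\cO\cap\{q'=0\}$ is a quaternionic submanifold of dimension four. Dropping the index $n$, its conformal structure is represented by
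$$(1-|g|^2)|dz|^2+(1-|g|^2)^{-1}|dw+g\,d\bar w|^2,\qquad g=g(z).$$
This is a semi-flat metric of the kind found in \cite{GSVY}. Up to constant factors, its fundamental forms are $(1-|g|^2)dz\wedge d\bar z+dw\wedge d\bar w$ and the real and imaginary parts of $dz\wedge(dw+g\,d\bar w)$. They are closed, so the metric is hyperk\"ahler and Ricci-flat.

The surface $w=0$ is the fixed set of the isometry $w\mapsto-w$, hence totally geodesic. Its Gauss curvature is $2|g'|^2(1-|g|^2)^{-3}\neq0$. So the metric is not flat and, being Ricci-flat, not conformally flat.

On the other hand, a four-dimensional quaternionic submanifold of $\bH^n$ is locally an affine quaternionic line: its second fundamental form is complex bilinear for two anticommuting complex structures, and so vanishes. If $\cO$ were flat, $\Sigma$ would therefore be conformally flat.
\end{proof}

\subsection{Hypersurfaces that are not realizable}

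\begin{lemma}\label{nonreal}
Let $M'$ be a hypersurface through $0$ in which $M'\cap\cO$ is dense. With the structure induced by \eqref{coframe}, it satisfies $\cR^1=0$ and is not realizable at $0$.
\end{lemma}

\begin{proof}
The intrinsic torsion of \eqref{coframe} vanishes on $\cO$, hence to infinite order along $M'\subset\overline\cO$. So \eqref{coframe} is a formal extension of $M'$, and $\cR^1=0$. The curvature series is zero at the origin.

Suppose that $M'$ has an ambient quaternionic manifold near $0$. By Proposition \ref{formalext} and Lemma \ref{analytic} this manifold is flat near $0$. Then the curvature series of $M'$ vanishes at all nearby points, in particular at a point of $\cO$. By Lemma \ref{analytic}, $\cO$ is flat. This contradicts Proposition \ref{example}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Some $\cL_I$ is semidefinite at $x$. Choose the frame at $x$ and the sign of $\rho$ so that $I=I_0$ and $\cL_I\geq0$. With $\mathsf h$ as in \eqref{levi}, there is a holomorphic quadratic form $Q$ such that
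$$\tfrac12\mathsf h(q')=\tfrac14\cL_I(q')+\Re Q(q').$$
We use this $Q$ in \eqref{coframe} and take
$$M'=\{\Re z_n+\tfrac12\mathsf h(q')+|w_n|^2=0\}.$$
On $M'$ we have $\Re u\leq-|w_n|^2$, so Lemma \ref{nonreal} applies. The Levi forms of $M'$ at $0$ are the same as for the flat ambient structure. By \eqref{levi} they are those of $M$ at $x$.

Now let $M\subset\bH\mathrm P^n$ and $\cL_I>0$ at $x$. In a suitable affine chart centred at $x$, the hypersurface has an equation
$$\Re q_n+\tfrac12\mathsf H(q',\Im q_n)+O(|q|^3)=0,$$
where $\mathsf H$ is a quadratic form extending $\mathsf h$. The projective transformations $q\mapsto q(1+tq_n)^{-1}$, $t\in\bR$, have identity differential at $0$, and add to $\mathsf H$ an arbitrary multiple of $|\Im q_n|^2$. The form $\frac12\mathsf H-\Re Q$ restricts to $\frac14\cL_I>0$ on $\bH^{n-1}$, so we may assume that it is positive definite on $W$. Then $\Re u<0$ on a punctured neighbourhood of $0$ in $M$. Lemma \ref{nonreal} applies to this neighbourhood, and the new structure agrees with the given one to infinite order at $0$.
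\end{proof}

We end with two comments. First, the last assertion of (2) applies to the round sphere in $\bH^n$. So no condition on the infinite jet of the structure at a single point can characterize realizability, and convergence in (3) has to be required on a neighbourhood.

Second, if $M$ is realizable at every point, then it is globally a closed hypersurface of a quaternionic manifold. Indeed, by the uniqueness in (3), the restrictions to $M$ of the local Cartan bundles glue together. Their part over the adapted frames is a principal $G\ltimes V^*$-bundle. Reduce it to the maximal compact subgroup $G\cap\mathrm O(V)$, which preserves the line $\bR\nu$. The flows of $X_\nu$ starting from this reduction identify all the local ambient manifolds, compatibly, with neighbourhoods of points of the zero section of $E/TM$. This gives a section, along the zero section, of the sheaf of quaternionic structures on $E/TM$. Such a section extends to a neighbourhood \cite[Th\'eor\`eme II.3.3.1]{Go}. In particular, every smooth pseudoconcave $M$ with $\cR^1=0$ embeds globally in a quaternionic manifold.

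\end{document}
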